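\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wind}{\operatorname{wind}}

\begin{document}

\title[A Short Proof for Closed Similarity Orbits]{A Short Proof of the Similarity Orbit Theorem for Normal Operators in Purely Infinite C$^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46L05; Secondary: 47A58}
\keywords{purely infinite C$^*$-algebra, closed similarity orbit, normal operator, nilpotent matrix}

\begin{abstract}
Skoufranis determined which normal operators belong to the closed similarity orbit of a given normal operator in a unital, simple, purely infinite C$^*$-algebra.  We will give a short proof of his theorem, with no restriction on $K$-theory, in which the required similarity comes from diagonalizing a single scalar matrix.  The proof uses neither Dadarlat's classification of $^*$-homomorphisms nor limits of nilpotents in UHF algebras.  The companion theorem for type III factors will be obtained as a special case.
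\end{abstract}

\maketitle

\section{Introduction}

The norm closure of the similarity orbit of a Hilbert space operator has been studied extensively.  Barr\'ia and Herrero treated normal operators in \cite{BH}, and Apostol, Herrero, and Voiculescu announced general descriptions, on Hilbert space and in the Calkin algebra, in \cite{AHV}.  For pairs of normal operators, Skoufranis extended the Calkin algebra result to all unital, simple, purely infinite C$^*$-algebras \cite[Theorem 4.2]{Sk2} and to a class of algebras containing the type III factors with separable predual \cite[Theorem 4.3]{Sk2}.  The thesis \cite{Cr} is devoted to the same circle of results.  The purpose of this paper is to give a simpler proof of these two theorems, which appear below as Theorems \ref{main} and \ref{typeIII}.

The argument in \cite{Sk2} depends on three substantial results.  One is Dadarlat's $KL$-theoretic classification of embeddings of $C(X)$ \cite[Theorem 1.7]{Dad}, which is avoided there only when the $K_1$-group vanishes.  Another is the existence, in a UHF algebra, of a normal limit of nilpotents whose spectrum is a disk \cite{Sk1}.  It is used to enlarge the spectrum one disk at a time, and then one component at a time.  The third is the following theorem of Lin.  This is the only one of the three that we will need.

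\begin{thm}[{\cite[Theorem 4.4]{Li}}]
\label{lin}
In a unital, simple, purely infinite C$^*$-algebra, let $R$ be a normal element such that $\lambda I - R$ lies in the identity component of the invertible group whenever $\lambda \notin \sigma(R)$.  Then $R$ is a norm limit of normal elements with finite spectrum.
\end{thm}

Our proof has two steps.  Suppose $N$ and $M$ satisfy the conditions of Theorem \ref{main}.  First, $N$ is close to a unitary conjugate of $M \oplus D$ for \emph{every} normal scalar matrix $D$ whose spectrum is close to $\sigma(N)$.  Second, $D$ can be chosen close to a diagonalizable matrix $T$ with eigenvalues in $\sigma(M)$.  Once $T$ is diagonalized it is absorbed by $M$, and the proof is over.  No recursion on the spectrum is required.

In Section \ref{sec:sums} we will set up direct sums and prove the absorption property, which is a standard feature of pure infiniteness.  In Section \ref{sec:distance} we will carry out the first step.  Comparing $N$ with a direct sum having $M$ as a summand is an idea from \cite{Da} and \cite[Theorem 3.15]{Sk2}.  We justify the comparison by adding an operator with the opposite invariants, a device familiar from the theory of extensions \cite{BDF}.  Lemma \ref{null} is a condensed form of the `back and forth' argument of \cite[Section 2]{Sk2}.

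In Section \ref{sec:similarity} we will carry out the second step and prove the two theorems.  The matrices used there are Kahan's \cite{Ka}.  Bending their spectra along a path by means of a polynomial is a known technique, found in the proof of \cite[Theorem 2.8]{Sk1}; see also Hadwin's elementary treatment of normal limits of nilpotents \cite{Ha}.  Separating the diagonal entries of a triangular matrix near a cluster point of the spectrum is Herrero's idea \cite[Lemma 5.3]{He}, and it is used in \cite{Sk2} as well.  What is new here is the combination of these devices into a direct argument.  Everything needed from them is proved below.

\section{Direct Sums of Normal Operators}
\label{sec:sums}

In this section we will fix notation and show that a normal operator absorbs diagonal summands with entries in its spectrum.

Except in Theorem \ref{typeIII}, $\A$ denotes a unital, simple, purely infinite C$^*$-algebra.  Thus every non-zero hereditary subalgebra of $\A$ contains an infinite projection.  We write $\A^{-1}_0$ for the identity component of the invertible group, $\mathcal{U}(M)$ and $\mathcal{S}(M)$ for the unitary and similarity orbits of $M \in \A$, $\chi_C$ for the characteristic function of a set $C$, and $d_H$ for the Hausdorff distance.  Recall that $d_H(\sigma(S), \sigma(T)) \leq \|S - T\|$ when $S$ and $T$ are normal.

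Each non-zero corner $P\mathcal{M}_n(\A)P$ is again unital, simple, and purely infinite, and its $K$-groups are canonically those of $\A$.  We will use the following facts of Cuntz \cite[Theorems 1.4 and 1.9]{Cu}, in $\A$ and in these corners.
\begin{itemize}
\item[(K0)] Every class in $K_0(\A)$ contains a non-zero projection of $\A$, and non-zero projections with the same class are Murray-von Neumann equivalent.
\item[(K1)] Every class in $K_1(\A)$ contains a unitary of $\A$, and an invertible element has class zero exactly when it lies in $\A^{-1}_0$.
\end{itemize}

\begin{defn}
By an \emph{operator with unit $P$} we mean an element $S$ of a non-zero corner $P\mathcal{M}_n(\A)P$.  Its spectrum and functional calculus are taken in that corner, and its \emph{index} at $\lambda \notin \sigma(S)$ is
\[
\Gamma(S)(\lambda) := [\lambda P - S]_1 \in K_1(\A).
\]
If $T$ is an operator with unit $Q$, then $S \oplus T$ has unit $P \oplus Q$, and we put
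\[
d(S,T) := \inf\{ \|S - UTU^*\| \, \mid \, U^*U = Q, \ UU^* = P\}.
\]
Here $U$ is a rectangular matrix over $\A$ and $\inf \emptyset = \infty$.  We write $S \cong T$ if $S = UTU^*$ for such a $U$.
\end{defn}

The index is additive over direct sums, is constant on each component of $\C \setminus \sigma(S)$, and vanishes on the unbounded component.  The function $d$ is symmetric, obeys the triangle inequality, and satisfies $d(S \oplus R, T \oplus R) \leq d(S,T)$.  For $S, T \in \A$ with unit $I_\A$, it is the distance between $\mathcal{U}(S)$ and $\mathcal{U}(T)$.

If $R$ is normal with finite spectrum, call $[\chi_{\{a\}}(R)]_0 \in K_0(\A)$ the \emph{multiplicity} of $a \in \sigma(R)$.  By (K0), \emph{such an operator is determined up to $\cong$ by its spectrum and its multiplicities}.  Fix a non-zero projection $Z \in \A$ with $[Z]_0 = 0$.  An expression $aE$, with $E$ a non-zero projection, will denote an operator with unit $E$.  For a non-empty finite set $G \subseteq \C$ let
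\[
D_G := \bigoplus_{a \in G} aZ.
\]
Repeating summands does not change $D_G$ up to $\cong$.  Summing over the pairs $(a,b) \in G \times H$ with $|a - b| \leq d_H(G,H)$ therefore gives
\begin{equation}
\label{diag}
d(D_G, D_H) \leq d_H(G,H).
\end{equation}

\begin{lem}
\label{absorb}
If $S$ is a normal operator and $G \subseteq \sigma(S)$ is finite and non-empty, then $d(S, S \oplus D_G) = 0$.
\end{lem}
\begin{proof}
By induction we may suppose $G = \{a\}$.  Let $P$ be the unit of $S$ and let $\epsilon > 0$.  Choose a continuous $f \geq 0$ with $f(a) = 1$ that is supported within $\epsilon$ of $a$.  The hereditary subalgebra generated by $f(S)$ contains a non-zero projection $E$, and both $(S - aP)E$ and $E(S - aP)$ have norm at most $\epsilon$.  Hence $S$ is within $2\epsilon$ of
\[
S' := (P - E)S(P - E) + aE.
\]
Since $E$ and $E \oplus Z$ are equivalent by (K0), we have $S' \cong S' \oplus aZ$.  Thus $d(S, S \oplus aZ) \leq 4\epsilon$.
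\end{proof}

\section{Unitary Orbits up to a Diagonal Summand}
\label{sec:distance}

In this section we will show that two normal operators with nested spectra and matching invariants differ, approximately, by a summand $D_G$.  We begin with operators whose invariants vanish.

\begin{defn}
A normal operator $R$ is \emph{null} if $\Gamma(R)(\lambda) = 0$ for all $\lambda \notin \sigma(R)$, the set $\sigma(R)$ has finitely many components, and $[\chi_C(R)]_0 = 0$ for each component $C$.
\end{defn}

\begin{lem}
\label{null}
If $R$ is null, then $d(R, D_G) \leq d_H(\sigma(R), G)$ for every non-empty finite set $G \subseteq \C$.
\end{lem}
\begin{proof}
Let $\delta > 0$ be less than half the distance between any two components of $\sigma(R)$.  By (K1) and Theorem \ref{lin}, there is a normal $R'$ with finite spectrum $H$ such that $\|R - R'\| < \delta$.  Then $d_H(\sigma(R), H) < \delta$, so $H$ is partitioned into the sets $H_C$ of points within $\delta$ of the various components $C$.  By continuity of the functional calculus, we may take $R'$ so close to $R$ that $\|\chi_{H_C}(R') - \chi_C(R)\| < 1$ for every $C$.  The multiplicity function $m : H \to K_0(\A)$ of $R'$ then has sum zero on each $H_C$.

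As $C$ is connected, any two points of $H_C$ are joined by a chain in $H_C$ with steps of length at most $2\delta$.  Telescoping along chains to a base point of each $H_C$, we can write $m$ as a finite sum
\[
m = \sum_i g_i \left(\chi_{\{a_i\}} - \chi_{\{b_i\}}\right), \qquad g_i \in K_0(\A), \quad a_i, b_i \in H, \quad |a_i - b_i| \leq 2\delta.
\]
Choose non-zero projections $E_i$ and $F_i$ with classes $g_i$ and $-g_i$.  Comparing spectra and multiplicities, we see that
\[
R' \cong D_H \oplus \bigoplus_i (a_i E_i \oplus b_i F_i)
\qquad \mbox{and} \qquad
D_H \cong D_H \oplus \bigoplus_i (a_i E_i \oplus a_i F_i).
\]
Hence $d(R', D_H) \leq 2\delta$.  By \eqref{diag}, $d(R, D_G) \leq 4\delta + d_H(\sigma(R), G)$.  Now let $\delta \to 0$.
\end{proof}

Next we cancel the invariants of an arbitrary normal operator, at the cost of thickening its spectrum.

\begin{lem}
\label{inverse}
Let $N$ be a normal operator, let $\epsilon > 0$, and let
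\[
Y := \{z \in \C \, \mid \, \dist(z, \sigma(N)) \leq \epsilon\}.
\]
There is a normal operator $L$ such that $\sigma(L) = Y$ and $N \oplus L$ is null.
\end{lem}
\begin{proof}
Only finitely many bounded components $W$ of $\C \setminus \sigma(N)$ are not contained in $Y$, since each of them contains a disk of radius $\epsilon$.  For each such $W$, the set $K := \{z \in W \, \mid \, \dist(z, \sigma(N)) \geq \epsilon\}$ is compact.  So there are finitely many closed curves $\gamma : \mathbb{T} \to W \setminus K \subseteq Y$ whose total winding number is $1$ about each point of $K$ and $0$ about each point outside $W$ (these are the usual contours for Cauchy's formula \cite[Proposition VII.4.4]{Co}).  Choose a unitary $U_W \in \A$ whose class is the negative of the value of $\Gamma(N)$ on $W$.  For $\lambda \notin Y$, the loop $\lambda - \gamma$ is homotopic in $\C \setminus \{0\}$ to $z \mapsto z^{\wind(\gamma, \lambda)}$, so
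\[
\Gamma(\gamma(U_W))(\lambda) = \wind(\gamma, \lambda) [U_W]_1.
\]
Let $L_1$ be the direct sum of all the normal operators $\gamma(U_W)$, omitted if there are none.  Then $\sigma(L_1) \subseteq Y$ and $\Gamma(N \oplus L_1)$ vanishes off $Y$.

Repeatedly splitting projections in two produces a unital copy in $\A$ of the continuous functions on the Cantor set.  As $Y$ is a continuous image of the Cantor set, this copy contains an element $L_2$ with spectrum $Y$.  Its index vanishes because every invertible function on the Cantor set has a continuous logarithm.

Finally, $Y$ has finitely many components $C$, as each contains a disk of radius $\epsilon$.  Choose a point $y_C \in C$ and a non-zero projection $E_C$ with class $-[\chi_C(N \oplus L_1 \oplus L_2)]_0$.  Then $L := L_1 \oplus L_2 \oplus \bigoplus_C y_C E_C$ is as required.
\end{proof}

For normal $N, M \in \A$ with $\sigma(M) \subseteq \sigma(N)$, we follow \cite{Sk2} in saying that $N$ and $M$ have \emph{equivalent common spectral projections} if $\chi_C(N)$ and $\chi_C(M)$ are Murray-von Neumann equivalent for every relatively clopen $C \subseteq \sigma(N)$.

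\begin{prop}
\label{model}
Let $N, M \in \A$ be normal.  Suppose that $\sigma(M) \subseteq \sigma(N)$, that $\Gamma(N) = \Gamma(M)$ off $\sigma(N)$, and that $N$ and $M$ have equivalent common spectral projections.  Then for every non-empty finite set $G \subseteq \C$,
\[
d(N, M \oplus D_G) \leq d_H(\sigma(N), G).
\]
\end{prop}
\begin{proof}
Fix $\epsilon > 0$ and take $Y$ and $L$ from Lemma \ref{inverse}.  Then $N \oplus L$ is null with spectrum $Y$, and by the hypotheses so is $M \oplus L$.  Let $H \subseteq \sigma(N)$ be a finite $\epsilon$-net.  By Lemma \ref{null}, each of these two operators is within $d_H(Y,H) \leq 2\epsilon$ of $D_H$.  Writing $\approx_t$ for `at $d$-distance at most $t$' and starting with Lemma \ref{absorb}, we obtain
\[
N \ \approx_0 \ N \oplus D_H \ \approx_{2\epsilon} \ N \oplus (M \oplus L) \ \cong \ M \oplus (N \oplus L) \ \approx_{2\epsilon} \ M \oplus D_H.
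\]
By \eqref{diag}, $d(N, M \oplus D_G) \leq 5\epsilon + d_H(\sigma(N), G)$.  Now let $\epsilon \to 0$.
\end{proof}

Although we will not need it, we note that Proposition \ref{model} also recovers the distance formula \cite[Theorem 3.15]{Sk2}.  When the spectra coincide, this is the classification of normal operators up to approximate unitary equivalence.

\begin{cor}
If $N$ and $M$ are as in Proposition \ref{model}, then
\[
\dist(\mathcal{U}(N), \mathcal{U}(M)) = d_H(\sigma(N), \sigma(M)).
\]
\end{cor}
\begin{proof}
The inequality $\geq$ holds for all normal operators.  For the reverse, let $G$ run through finer and finer nets of $\sigma(M)$ and apply Lemma \ref{absorb}.
\end{proof}

\section{Normal Operators in Closed Similarity Orbits}
\label{sec:similarity}

In this section we will prove the following two theorems of Skoufranis.

\begin{thm}[{\cite[Theorem 4.2]{Sk2}}]
\label{main}
For normal elements $N$ and $M$ of a unital, simple, purely infinite C$^*$-algebra $\A$, we have $N \in \overline{\mathcal{S}(M)}$ exactly when all of the following hold:
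\begin{enumerate}
\item $\sigma(M) \subseteq \sigma(N)$;
\item no component of $\sigma(N)$ is disjoint from $\sigma(M)$;
\item $\Gamma(N)$ and $\Gamma(M)$ agree on $\C \setminus \sigma(N)$;
\item every component of $\sigma(N)$ containing a cluster point of $\sigma(N)$ contains a cluster point of $\sigma(M)$;
\item $N$ and $M$ have equivalent common spectral projections.
\end{enumerate}
\end{thm}

A unital C$^*$-algebra has \emph{property weak (FN)} if the statement of Theorem \ref{lin} holds in it.

\begin{thm}[{\cite[Theorem 4.3]{Sk2}}]
\label{typeIII}
Let $\A$ be a unital C$^*$-algebra with property weak (FN) whose non-zero projections are properly infinite and mutually Murray-von Neumann equivalent, such as a type III factor with separable predual.  Let $N, M \in \A$ be normal, with $\lambda I_\A - M \in \A^{-1}_0$ for all $\lambda \notin \sigma(M)$.  Then $N \in \overline{\mathcal{S}(M)}$ exactly when conditions (1), (2), and (4) above hold and $\lambda I_\A - N \in \A^{-1}_0$ for all $\lambda \notin \sigma(N)$.
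\end{thm}

We first check that the conditions of Theorem \ref{main} are necessary, by the usual argument.  Suppose $M_n := V_n M V_n^{-1} \to N$.  If $\lambda \notin \sigma(N)$, then for large $n$ the element $\lambda I_\A - M_n$ is invertible and has the same $K_1$-class as $\lambda I_\A - N$.  This gives (1) and (3).  By Cauchy's formula,
\begin{equation}
\label{holo}
V_n f(M) V_n^{-1} = f(M_n) \to f(N)
\end{equation}
for every $f$ analytic near $\sigma(N)$.  Taking $f = \chi_C$ gives (5), since close idempotents are similar and similar projections are unitarily equivalent.

Now let $K$ be a component of $\sigma(N)$ containing no cluster point of $\sigma(M)$.  Since $K$ is the intersection of its clopen neighbourhoods in $\sigma(N)$, compactness provides one of them, say $C$, with $C \cap \sigma(M)$ finite.  Put
\[
f(z) := \chi_C(z) \prod_{\mu \in C \cap \sigma(M)} (z - \mu).
\]
Then $f(M) = 0$, so $f(N) = 0$ by \eqref{holo}.  Hence $C$ is a finite subset of $\sigma(M)$, and $K$ is a single point of $\sigma(M)$ that is isolated in $\sigma(N)$.  This proves both (2) and (4).

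For sufficiency, we need one fact about scalar matrices.

\begin{lem}
\label{matrix}
Let $\Omega \subseteq \C$ be open and connected, let $\mu, x \in \Omega$, and let $\epsilon > 0$.  There are a normal matrix $D$ with $x \in \sigma(D) \subseteq \Omega$ and an upper triangular matrix $T$ with every diagonal entry equal to $\mu$, such that $\|D - T\| < \epsilon$.
\end{lem}
\begin{proof}
Let $Q_n$ be the $n \times n$ matrix whose $(j,k)$ entry is $1/(k-j)$ for $k > j$ and $0$ otherwise, and let $H_n := \frac{1}{2}(Q_n + Q_n^*)$.  The matrix $Q_n - Q_n^*$ is Toeplitz with symbol
\[
\sum_{m \neq 0} \frac{e^{im\theta}}{m} = i(\pi - \theta) \qquad (0 < \theta < 2\pi),
\]
so $\|Q_n - H_n\| \leq \frac{\pi}{2}$.  On the other hand, testing $H_n$ on the constant unit vector gives
\[
r_n := \|H_n\| \geq \frac{1}{n}\sum_{m=1}^{n-1} \frac{n-m}{m} \to \infty.
\]
Thus $A_n := (H_n/r_n)^2$ is positive of norm one, $B_n := (Q_n/r_n)^2$ is strictly upper triangular, and $\|A_n - B_n\| \to 0$.

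Approximating a path from $\mu$ to $x$ in $\Omega$ uniformly by a polynomial and correcting the endpoints, we find a polynomial $p$ with $p(0) = \mu$, $p(1) = x$, and $p([0,1]) \subseteq \Omega$.  Take $D := p(A_n)$ and $T := p(B_n)$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1)--(5).  Fix $\epsilon > 0$, let $F \subseteq \sigma(N)$ be a finite $\epsilon$-net, and let $\Omega$ be the open $\epsilon$-neighbourhood of $\sigma(N)$.  We claim that for each $x \in F$ there are a normal matrix $D_x$ and a diagonalizable matrix $T_x$ with
\[
x \in \sigma(D_x) \subseteq \Omega, \qquad \sigma(T_x) \subseteq \sigma(M), \qquad \|D_x - T_x\| < \epsilon.
\]
If $x$ is isolated in $\sigma(N)$, then $x \in \sigma(M)$ by (2), and the $1 \times 1$ matrix $(x)$ serves for both.  Otherwise, by (4), the component of $\Omega$ containing $x$ contains a cluster point $\mu$ of $\sigma(M)$.  Apply Lemma \ref{matrix} to this component, and replace the diagonal entries of the triangular matrix by distinct points of $\sigma(M)$ sufficiently near $\mu$.  The new matrix has distinct eigenvalues, so it is diagonalizable.  This proves the claim.

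Let $D := \bigoplus_{x \in F} D_x$ and $T := \bigoplus_{x \in F} T_x$, and write $T = S \Delta S^{-1}$ with $\Delta$ diagonal.  We regard scalar matrices as operators by tensoring them with $Z$.  Comparing spectra and multiplicities gives $D \cong D_{\sigma(D)}$ and $\Delta \cong D_{\sigma(T)}$.  Since $d_H(\sigma(N), \sigma(D)) \leq \epsilon$ and $\|D - T\| < \epsilon$, Proposition \ref{model} yields $d(N, M \oplus T) < 2\epsilon$.  Choose $U$ as in the definition of $d$ with
\[
\|N - U(M \oplus T)U^*\| < 2\epsilon.
\]
Since $\sigma(T) \subseteq \sigma(M)$, Lemma \ref{absorb} provides partial isometries $U_n$, from $I_\A$ onto the unit of $M \oplus \Delta$, with $U_n M U_n^* \to M \oplus \Delta$.  The elements $V_n := U(I_\A \oplus S)U_n$ of $\A$ have inverses $U_n^*(I_\A \oplus S^{-1})U^*$.  As $S$ does not depend on $n$,
\[
V_n M V_n^{-1} \to U(M \oplus S \Delta S^{-1})U^* = U(M \oplus T)U^*.
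\]
Hence $\dist(N, \mathcal{S}(M)) < 2\epsilon$.  Since $\epsilon$ was arbitrary, $N \in \overline{\mathcal{S}(M)}$.
\end{proof}

To finish, we observe that the algebras in Theorem \ref{typeIII} are already covered by Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{typeIII}]
The resolvent set of a self-adjoint element is connected, so property weak (FN) applies to every such element.  Taking real parts of the approximants shows that $\A$ has real rank zero.  Therefore every non-zero hereditary subalgebra of $\A$ contains a non-zero projection \cite[Theorem 2.6]{BP}.  That projection is infinite and equivalent to $I_\A$, so $\A$ is simple and purely infinite, and Theorem \ref{main} applies.

By (K1) and the assumption on $M$, in the presence of (1) condition (3) says that $\lambda I_\A - N \in \A^{-1}_0$ for all $\lambda \notin \sigma(N)$.  Condition (5) follows from (1) and (2).  Indeed, a non-empty clopen $C \subseteq \sigma(N)$ contains a component of $\sigma(N)$, so $\chi_C(N)$ and $\chi_C(M)$ are both non-zero and hence equivalent.
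\end{proof}

\end{document}
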